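\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{braket}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\affg}{\hat{\mathfrak{g}}}
\newcommand{\affY}{\hat{\mathbf{Y}}}
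\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fraksl}{\mathfrak{sl}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\uc}{\underline{c}}
\newcommand{\ve}{\varepsilon}
\newcommand{\no}[1]{{:}#1{:}}

\title{Higher level Fock spaces and\\ simple modules of affine Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct functors from the category $\cO$ of $\hat{\gl}_L$ to modules of the affine Yangian of type A which send Verma modules to the level $L$ Fock modules of Kodera.
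For a dominant weight the functor is exact and sends simple modules to simple modules or zero.
This determines the composition factors of the Fock modules whenever $\hbar \neq 0$.
Away from the critical level, it expresses the characters of all simple integrable highest weight modules by Kazhdan-Lusztig polynomials.
\end{abstract}

\section{Introduction}

This paper determines the structure of the higher level Fock modules of the affine Yangian $\affY$ of $\hat{\fraksl}_N$, $N \geq 3$.
The algebra $\affY$ was defined by Guay \cite{G}.
Uglov \cite{U} let the Yangian of finite type A act on the level $L$ Fock space $F(\uc)$ by means of matrix Dunkl-Cherednik operators.
Kodera \cite{K1} extended this action to $\affY$, following the work of Takemura-Uglov \cite{TU} on the quantum toroidal algebra.
The resulting module depends on the two parameters of $\affY$ and on $L$ further complex numbers.
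Its submodules are not studied in \cite{K1}.

For generic parameters, modules with bases indexed by $L$-partitions are well understood, through quiver varieties \cite{V} and through tensor products of level $1$ modules \cite{FJMM}.
For special parameters, Nakajima \cite{N} described simple modules of one parameter quantum loop algebras by intersection cohomology of graded quiver varieties, and Negu\c{t} \cite{Ne} described them by shuffle algebras.
Explicit bases are known for some modules on which the Cartan currents have simple spectrum; see \cite{FJMM} and the recent work of Bershtein-Mukhin-Rybnikov-Trufanov \cite{BMRT}.
We know of no earlier character formula covering all simple integrable highest weight modules of the two parameter algebra.

We assume $\hbar \neq 0$, normalize $\hbar=1$, and write the parameters as $\ve_1, \ve_2$ with $\ve_1+\ve_2=1$.
Put $\kappa=-N\ve_1$.
The two parameters can be exchanged, so it is no loss to assume $\ve_2 \notin \bbQ_{\leq 0}$.
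We label the Fock modules as $F(\xi,\zeta)$, where $\xi$ and $\zeta$ are weights of $\hat{\gl}_L$ of shifted levels $\kappa$ and $\kappa+N$, and $\uc=\zeta-\xi$.
Every Fock module has the same composition factors as one with $\zeta$ dominant.

\begin{thm}[Theorems \ref{thm:functor} and \ref{thm:main}, Corollary \ref{cor:KL}]
There are functors $\Phi_\zeta$ from the category $\cO$ of $\hat{\gl}_L$ at shifted level $\kappa$ to $\affY$-modules which send the Verma module $\cM(\xi)$ to $F(\xi,\zeta)$.
Suppose that $\ve_2 \notin \bbQ_{\leq 0}$ and $\zeta$ is dominant.
Then $\Phi_\zeta$ is exact and sends simple modules to simple modules or zero, and the composition multiplicities of $F(\xi,\zeta)$ are those of $\cM(\xi)$ at the surviving simple modules.
Every simple integrable highest weight $\affY$-module of level $L$ arises in this way.
If $\ve_1 \neq 0$, its $\ell$-character is an explicit sum over $L$-partitions with Kazhdan-Lusztig coefficients.
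\end{thm}

In particular we obtain a necessary and sufficient condition for the irreducibility of Kodera's module (Corollary \ref{cor:irr}).
The parameter $\ve_1$ may be any complex number; the difficult cases are the rational ones.
For $\ve_1\ve_2=0$ the theorem reduces the multiplicities to those of Verma modules at the critical level, the subject of the Feigin-Frenkel conjecture (see \cite{AF}), and we give no closed formula.
We do not treat $\hbar=0$ or $N=2$.

The functor is an affine analog of the composition of the functors of Arakawa-Suzuki \cite{AS} and Drinfeld, which was studied by Arakawa \cite{A} and Khoroshkin-Nazarov \cite{KN}.
A relation with $\hat{\gl}_L$ is suggested by the conformal coinvariants of \cite{AST} and by the coset algebras of the AGT correspondence \cite{BBT}.
We deduce simplicity from cyclicity by a contravariant form, as Suzuki \cite{S} did in finite type.
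The main work is the cyclicity of $F(\xi,\zeta)$ for dominant $\zeta$, an affine counterpart of a theorem of Akasaka-Kashiwara \cite{AK}.
In its proof we borrow an idea of localization in codimension one from the theory of moment graphs \cite{F}.

Section \ref{sec:prelim} collects facts on Yangians and on the category $\cO$.
In Section \ref{sec:Fock}, we write Kodera's action in terms of fermions and diagonalize it for generic parameters.
In Section \ref{sec:functor}, we construct the functor and prove the main theorem.

\section{Affine Yangian and category $\cO$}\label{sec:prelim}

\subsection{Affine Yangian}

Let $N \geq 3$ and $\ve_1+\ve_2=1$.
Put
\[
	\eta=\frac{\ve_1-\ve_2}{2}, \qquad \kappa=-N\ve_1, \qquad \text{so that } \kappa+N=N\ve_2.
\]
The symbol $\equiv$ between integers means congruence modulo $N$.
Let $(a_{ij})_{i,j \in \bbZ/N\bbZ}$ be the Cartan matrix of $\hat{\fraksl}_N$.
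Put $m_{ij}=\pm 1$ if $i=j \pm 1$, and $m_{ij}=0$ otherwise.

\begin{dfn}
The algebra $\affY=\affY_{\ve_1,\ve_2}$ has generators $x_{i,r}^{\pm}, h_{i,r}$ ($i \in \bbZ/N\bbZ$, $r \geq 0$) and relations
\begin{gather}
	[h_{i,r},h_{j,s}]=0, \quad [x_{i,r}^+,x_{j,s}^-]=\delta_{ij}h_{i,r+s}, \quad [h_{i,0},x_{j,s}^\pm]=\pm a_{ij}x_{j,s}^\pm, \notag\\
	[y_{i,r+1},x_{j,s}^\pm]-[y_{i,r},x_{j,s+1}^\pm]=\pm\frac{a_{ij}}{2}\{y_{i,r},x_{j,s}^\pm\}+m_{ij}\eta\,[y_{i,r},x_{j,s}^\pm] \quad (y=h,\ x^\pm), \label{eq:rel}\\
	\sum_{w \in \frakS_{1-a_{ij}}}[x_{i,r_{w(1)}}^\pm,\dots,[x_{i,r_{w(1-a_{ij})}}^\pm,x_{j,s}^\pm]\dots]=0 \quad (i \neq j), \notag
\end{gather}
where $\{x,y\}=xy+yx$.
\end{dfn}

This is the algebra of \cite{K1} with $(\hbar,\beta)=(1,(N\eta+1)/2)$.
Any $\hbar \neq 0$ is reduced to $1$ by rescaling.
The generators $X_{i,r}^\pm, H_{i,r}$ of \cite{K1} are related to ours by
\begin{equation}\label{eq:shift}
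	x_{i,r}^\pm=\sum_s \binom{r}{s}\sigma_i^{r-s}X_{i,s}^\pm, \qquad h_{i,r}=\sum_s \binom{r}{s}\sigma_i^{r-s}H_{i,s},
\end{equation}
where $\sigma_i=i\eta$ for $1 \leq i \leq N-1$ and $\sigma_0=N\eta/2$.
Indeed this substitution adds $\sigma_i-\sigma_j$ to the coefficient of the last commutator in (\ref{eq:rel}).
Replacing $i$ by $-i$ gives an isomorphism $\affY_{\ve_1,\ve_2} \cong \affY_{\ve_2,\ve_1}$.

We set $\deg x_{i,r}^\pm=\mp 1$.
All $\affY$-modules below are graded, with finite-dimensional components and degrees bounded below.
The symbol $\langle n \rangle$ raises degrees by $n$.
An \emph{$\ell$-weight} is a joint eigenvalue $\Psi=(\Psi_i(u))_i$ of the series $h_i(u)=1+\sum_r h_{i,r}u^{-r-1}$.
The \emph{$\ell$-character} of a module $X$ is
\[
	\chi(X)=\sum_{n,\Psi}\dim X_{n,\Psi}\ \tau^n[\Psi],
\]
where $X_{n,\Psi}$ is the generalized eigenspace in degree $n$.
A simple module is a highest weight module, determined by its lowest degree and the $\ell$-weight there.
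It remains simple if we forget the grading.
By triangularity, $\chi(X)$ determines the composition multiplicities of $X$.

Let $Y_{i,\theta}$ be the $N$-tuple with $i$-th entry $(u-\theta+1)/(u-\theta)$ and other entries $1$.
These are multiplicatively independent.
By Drinfeld's theorem for $\fraksl_2$, the highest $\ell$-weight of an integrable simple module is a product of $L$ of them, where $L$ is the level.
Put
\[
	Z_{i,\theta}=Y_{i,\theta}^{-1}\,Y_{i,\theta+1}^{-1}\,Y_{i+1,\theta+\ve_1}\,Y_{i-1,\theta+\ve_2}.
\]
If $\ve_1\ve_2 \neq 0$, the $Z_{i,\theta}$ are also multiplicatively independent.
Indeed, write $Y_{i,\theta}$ additively as the element $[i,\theta]$ of the group ring of $\bbZ/N\bbZ \times \bbC$.
Then $Z_{i,\theta}=-(1-[1,\ve_1])(1-[-1,\ve_2])[i,\theta]$, and the two factors are not zero divisors.

For a polynomial $\phi(z)=\sum_r \phi_r z^r$, put $x_i^-[\phi]=\sum_r \phi_r x_{i,r}^-$.
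Summing (\ref{eq:rel}) over $r$ gives
\begin{equation}\label{eq:hx}
	h_j(u)\,x_i^-[\phi]=x_i^-\big[(Z_{i,z})_j(u)\,\phi\big]\,h_j(u),
\end{equation}
where $(Z_{i,z})_j(u)$ is expanded in $u^{-1}$.

\subsection{Tensor products for $\fraksl_2$}

Let $C(\theta_1,\dots,\theta_m)$ be the tensor product of two-dimensional evaluation modules of the Yangian of $\fraksl_2$; see \cite{CP}.
It has a basis $\ket{I}$ indexed by the subsets $I \subset \{1,\dots,m\}$.
Let $f_j$ insert $j$ and let $e_j$ delete $j$.
The coproduct of $h_1-h_0^2/2$ has the extra term $-2x_0^- \otimes x_0^+$, so the action is given by
\begin{gather*}
	x_0^+=\sum_j e_j, \qquad x_0^-=\sum_j f_j, \qquad x_{r+1}^\pm=\mp[\cH,x_r^\pm], \\
	\cH\ket{I}=\sum_{j \in I}\theta_j\ket{I}+\sum_{j<j'}f_je_{j'}\ket{I}.
\end{gather*}
Write $I'<I$ if $I'$ is obtained from $I$ by decreasing some elements.
The triangularity of the coproduct gives
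\begin{equation}\label{eq:sl2tri}
	h(u)\ket{I} \in \prod_{j \notin I}Y_{\theta_j}\prod_{j \in I}Y_{\theta_j+1}^{-1}\ket{I}+\sum_{I'<I}\bbC[[u^{-1}]]\ket{I'}.
\end{equation}

\begin{lem}\label{lem:Pieri}
Suppose that the $\theta_j$ are distinct.
There are eigenvectors $\bp_I \in \ket{I}+\sum_{I'<I}\bbC\ket{I'}$ of $\cH$ such that $x_r^-\bp_I=\sum_{j \notin I}\theta_j^r\,\rho(I,j)\,\bp_{I \cup j}$, where
\[
	\rho(I,j)=\prod_{j'>j,\ j' \notin I}\frac{\theta_{j'}-\theta_j-1}{\theta_{j'}-\theta_j}\prod_{j'>j,\ j' \in I}\frac{\theta_{j'}-\theta_j+1}{\theta_{j'}-\theta_j}.
\]
\end{lem}

\begin{proof}
It suffices to treat $r=0$.
We use induction on $m$, and mark the data for $m-1$ with a prime.
Put $y_j=\theta_m-\theta_j$.
For $m \notin I$, the vectors
\[
	\bp_I=\bp'_I \otimes \ket{\emptyset}, \qquad \bp_{I \cup m}=\bp'_I \otimes \ket{m}+\sum_j y_j^{-1}\rho'(I,j)\,\bp_{I \cup j}
\]
are eigenvectors of $\cH$, and the formula for $x_0^-\bp_I$ is immediate.
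The difference of the two sides of the formula for $x_0^-\bp_{I \cup m}$ is
\[
	\sum_{j \neq l}\rho'(I,j)\rho'(I \cup j,l)\frac{\theta_j-\theta_l-1}{y_jy_l}\,\bp_{I \cup j \cup l}.
\]
The terms $(j,l)$ and $(l,j)$ cancel.
\end{proof}

We call a linear form \emph{singular} if it vanishes on the images of all lowering operators.
We say that $I$ \emph{precedes} $I'$ if the least element of their symmetric difference lies in $I$.
This is a total order, and $I<I'$ implies that $I$ precedes $I'$.

\begin{lem}\label{lem:sl2}
Let $\varphi \neq 0$ be a singular form on $C(\theta_1,\dots,\theta_m)$ supported on subsets of one cardinality.
Let $I$ be the first subset with $\varphi(\ket{I}) \neq 0$.
Then for every $j \in I$ there is $j'>j$ with $\theta_{j'}=\theta_j+1$.
\end{lem}

\begin{proof}
The span of the $\ket{J}$ with $1 \in J$ is stable under $x_0^-$ and $\cH$.
This subspace and the quotient by it are both isomorphic to $C(\theta_2,\dots,\theta_m)$, compatibly with the $x_r^-$.
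If $1 \in I$ we restrict $\varphi$ to the subspace.
If $1 \notin I$ then $\varphi$ descends to the quotient.
By induction, only the case $j=1 \in I$ remains.

The space of singular forms is stable under $h(u)$.
By (\ref{eq:sl2tri}) and the choice of $I$, the diagonal entry for $I$ is an eigenvalue on this space.
An eigenvector is a highest weight vector of the contragredient module, which is finite-dimensional.
Hence the monomial in (\ref{eq:sl2tri}) has no negative exponent, and $Y_{\theta_1+1}^{-1}$ must cancel.
\end{proof}

\subsection{Category $\cO$}

Fix $L \geq 1$.
Let $\affg_\kappa$ be the affinization of $\gl_L$ with
\[
	[y(n),y'(n')]=[y,y'](n+n')+n\delta_{n+n',0}\big((\kappa-L)\tr(yy')+\tr y\,\tr y'\big).
\]
It is the sum of $\hat{\fraksl}_L$ at level $\kappa-L$ and a Heisenberg algebra at level $\kappa L$.
Let $\frakn_\pm$ be spanned by the $E_{bb'}(n)$ with $\pm(b-b'+Ln)>0$.
Let $\cO_\kappa$ be the category $\cO$ of graded modules, where $\deg y(n)=-n$.
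We include the usual shift in the notation: a vector has \emph{weight} $\xi \in \bbC^L$ if $E_{bb}(0)$ acts on it by $\xi_b-b$.
Let $\cM(\xi)$ be the Verma module generated in degree $0$, and $\cL(\xi)$ its simple quotient.

A real root is a triple $\beta=(b,b',n)$ with $b \neq b'$.
It is positive if $E_{bb'}(n) \in \frakn_+$.
Weights at level $\kappa$ are denoted by $\xi$, and weights at level $\kappa+N$ by $\zeta$.
Put
\[
	\langle\xi,\beta\rangle=\xi_b-\xi_{b'}+n\kappa, \qquad \langle\zeta,\beta\rangle=\zeta_b-\zeta_{b'}+n(\kappa+N),
\]
and $s_\beta\xi=\xi-\langle\xi,\beta\rangle(\epsilon_b-\epsilon_{b'})$, where $\epsilon_b$ is the standard basis of $\bbC^L$.
A weight is \emph{dominant} (resp.\ \emph{antidominant}) if it takes no negative (resp.\ positive) integer value on positive real roots.
The integral Weyl group $\cW(\xi)$ is the Coxeter group generated by the $s_\beta$ with $\langle\xi,\beta\rangle \in \bbZ$.
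We use the following results on $\hat{\fraksl}_L$, tensored with Verma modules of the Heisenberg algebra.

\begin{thm}[\cite{KK,DGK,KT}]\label{thm:O}
\begin{enumerate}
\item
If $\beta=(b,b',n)$ is positive and $p=\langle\xi,\beta\rangle \in \bbZ_{>0}$, then $\cM(s_\beta\xi)\langle pn \rangle \subset \cM(\xi)$.
If $\kappa=0$, then also $\cM(\xi)\langle n \rangle \subset \cM(\xi)$ for $n>0$.
Every composition factor of the maximal proper submodule of $\cM(\xi)$ occurs in one of these submodules.
\item
If $\kappa \neq 0$, every module in $\cO_\kappa$ is a direct sum of blocks.
The highest weights of the composition factors of a block, taken together with their degrees, lie in one orbit of the integral Weyl group.
\item
Let $\kappa \neq 0$.
Every $\xi$ can be written as $w\xi^0$ with $w \in \cW(\xi)$, where either $\xi^0$ is dominant and $w$ is longest in its coset modulo the stabilizer of $\xi^0$, or $\xi^0$ is antidominant and $w$ is shortest.
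Then
\[
	\ch\cL(\xi)=\sum_{y \in \cW(\xi)}(-1)^{l(y)-l(w)}\,\Pi_{y,w}\,\ch\cM(y\xi^0)\langle n_y \rangle.
\]
Here $n_y=\sum_b\big((y\xi^0)_b^2-\xi_b^2\big)/2\kappa$.
The coefficient $\Pi_{y,w}$ is the value $Q_{w,y}(1)$ of the inverse Kazhdan-Lusztig polynomial of $\cW(\xi)$ in the dominant case, and the value $P_{y,w}(1)$ of the Kazhdan-Lusztig polynomial in the antidominant case.
\end{enumerate}
\end{thm}

\section{Higher level Fock spaces}\label{sec:Fock}

\subsection{Semi-infinite wedge construction}

Let $V=\bbC^N$ and $W=\bbC^L$ have bases $v_a$ and $w_b$, and put $U=\bbC[z^{\pm1}] \otimes W \otimes V$.
We always write an integer $k$ as $k=a-Nm$ with $1 \leq a \leq N$, and put
\[
	\bu_{k,b}=z^mw_bv_a, \qquad \hgt(k,b)=Lk-b.
\]
The words \emph{higher} and \emph{lower} refer to $\hgt$.
Let $\cF$ be the semi-infinite wedge space of $U$; its basis vectors contain all $\bu_{k,b}$ with $k \ll 0$ and none with $k \gg 0$.
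Let $\psi_{k,b}$ and $\psi_{k,b}^*$ create and annihilate $\bu_{k,b}$, and put $o_{k,b}=\psi_{k,b}\psi_{k,b}^*$.
Normal ordering is taken with respect to the wedge of all $\bu_{k,b}$ with $k \leq 0$.

We have $\cF=\bigoplus_{\uc \in \bbZ^L}F(\uc)$.
The space $F(\uc)$ has a basis $\ket{\lambda}$ indexed by $L$-partitions, where $\ket{\lambda}$ is the wedge of the $\bu_{k,b}$ with $k=c_b+\lambda_p^{(b)}-p+1$, $p \geq 1$.
We grade $\cF$ by $\sum k\,\no{o_{k,b}}$.
Then $\ket{\lambda}$ has degree $e(\uc)+|\lambda|$, where $e(\uc)=\sum_b c_b(c_b+1)/2$.

A \emph{cell} $A=(p,q,b)$ lies in row $p$ and column $q$ of the component $b$.
Its content is $k=c_b+q-p$, its residue is $k \bmod N$, and $\hgt A=\hgt(k,b)$.
A cell of residue $i$ is called an $i$-cell.
For a \emph{ribbon} $R=(k,b,d)$ with $d \geq 1$, put
\[
	e_R=\psi_{k,b}\psi_{k+d,b}^*, \qquad f_R=\psi_{k+d,b}\psi_{k,b}^*.
\]
These remove and add a rim hook with contents $k,\dots,k+d-1$ in the component $b$.
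We choose the signs of the $\ket{\lambda}$ so that the coefficient is $1$ when $d=1$.
For $R'=(k',b',d')$, write $R' \prec R$ if $d'=d$, $k' \equiv k$, and $\hgt(k',b')<\hgt(k,b)$.
In this case $f_{R'}$ commutes with $e_R$, and $f_R$ with $e_{R'}$.
Let $e_{a,d}$ and $f_{a,d}$ be the sums of $e_R$ and $f_R$ over all $R=(k,b,d)$ with $k \equiv a$.

\subsection{Affine Yangian action}

Let $\gamma=\mathrm{diag}(\gamma_1,\dots,\gamma_N)$ be traceless.
Put $\Gamma_a=\gamma_1+\dots+\gamma_a$, extend $\gamma_k$ and $\Gamma_k$ periodically, and put $\alpha_i(\gamma)=\gamma_i-\gamma_{i+1}$.
In the generators of \cite{K1}, set
\begin{equation}\label{eq:T}
	T(\gamma)=\sum_{i=1}^{N-1}\Gamma_i\Big(H_{i,1}-\frac12H_{i,0}^2\Big)=J(\gamma)-\frac14\sum_{a<a'}(\gamma_a-\gamma_{a'})\{E_{aa'},E_{a'a}\}.
\end{equation}
The second equality defines Drinfeld's generator $J(\gamma)$.
On $(\bbC[z^{\pm1}] \otimes W)^{\otimes 2}$ put
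\[
	\Theta=\frac12\,\frac{z_1+z_2}{z_1-z_2}(1-K_{12})P_{12}+\frac12\sum_{b<b'}(E_{bb'} \otimes E_{b'b}-E_{b'b} \otimes E_{bb'}),
\]
where $K_{12}$ exchanges the variables and $P_{12}$ the copies of $W$.
The next theorem is the main result of \cite{K1}, with $(t,c)=(-\kappa,1)$ and with the operators $y_j^{(n)}$ of that paper written out.

\begin{thm}[{\cite[Theorem 4.3]{K1}}]\label{thm:Kodera}
For every matrix $\nu=\mathrm{diag}(\nu(1),\dots,\nu(L))$, the algebra $\affY$ acts on $F(\uc)$ with the following properties.
We have $x_{i,0}^+=e_{i,1}$ and $x_{i,0}^-=f_{i,1}$.
Write a vector as $v \wedge v'$, where $v \in \bigwedge^nU$ and $v'$ is the wedge of all $\bu_{k,b}$ with $k \leq k_0$, for a sufficiently negative $k_0 \in N\bbZ$.
Then $\fraksl_N$ and $J(\gamma)$ act on the factor $v$, the latter by
\[
	J(\gamma)=\sum_{j=1}^n(\gamma)_j\Big(\kappa z_j\frac{\partial}{\partial z_j}+\nu_j+\frac{n}{2L}-\frac12+\sum_{j' \neq j}\Theta_{jj'}\Big).
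\]
\end{thm}

We denote this module by $F(\xi,\zeta)$, where
\[
	\xi_b=\nu(b)-\frac{c_b}{2}+\frac{c_1+\dots+c_L}{2L}-\frac N4, \qquad \zeta=\xi+\uc.
\]
Every pair with $\zeta-\xi \in \bbZ^L$ occurs.
Put $\theta_b=\ve_2\xi_b+\ve_1\zeta_b$.
For a cell $A=(p,q,b)$ of content $k$, put
\begin{equation}\label{eq:theta}
	\theta(A)=\theta_b+(q-1)\ve_1+(p-1)\ve_2=\xi_b+\ve_1k+p-1=\zeta_b-\ve_2k+q-1.
\end{equation}
Let $i(A)$ be the residue of $A$.
Define operators on $F(\uc)$ by
\begin{gather*}
	D(\gamma)\ket{\lambda}=d_\lambda(\gamma)\ket{\lambda}+D'(\gamma)\ket{\lambda}, \qquad d_\lambda(\gamma)=-\sum_{A \in \lambda}\alpha_{i(A)}(\gamma)\,\theta(A), \\
	D'(\gamma)=\sum_{R' \prec R=(k,b,d)}(\gamma_{k+d}-\gamma_k)\,f_{R'}e_R.
\end{gather*}

\begin{prop}\label{prop:D}
On $F(\xi,\zeta)$ we have $[D(\gamma),x_{i,r}^\pm]=\pm\alpha_i(\gamma)\,x_{i,r+1}^\pm$.
\end{prop}

\begin{proof}
From (\ref{eq:rel}) we get $[h_{i,1}-h_{i,0}^2/2,\,x_{j,r}^\pm]=\pm a_{ij}(x_{j,r+1}^\pm+m_{ij}\eta\,x_{j,r}^\pm)$.
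With (\ref{eq:shift}) this gives
\[
	[T(\gamma),x_{i,r}^\pm]=\pm\big(\alpha_i(\gamma)x_{i,r+1}^\pm+t_ix_{i,r}^\pm\big),
\]
where $t_i=-i\eta\,\alpha_i(\gamma)$ for $1 \leq i \leq N-1$ and $t_0=-N\eta\gamma_N$.
So it suffices to prove two claims.
The off-diagonal part of $T(\gamma)$ is $D'(\gamma)$, and its diagonal entry changes by $-\alpha_i(\gamma)\theta(A)-t_i$ when an $i$-cell $A$ is added.

On $\bigwedge^nU$, the operator (\ref{eq:T}) is the sum of a one-body part and a two-body part.
The former multiplies $\bu_{k,b}$ by
\[
	\gamma_a\Big(\kappa m+\nu(b)+\frac{n}{2L}-\frac12-\frac N4+\frac a2\Big)-\frac12\Gamma_a.
\]
For the latter, note that $\Theta_{21}=-\Theta_{12}$ and that $\Theta$ sends $z^mw_b \otimes z^{m'}w_{b'}$ to
\[
	\frac12\sum_r\big(\sgn(m-r)+\delta_{rm}\sgn(b-b')+\sgn(r-m')\big)\,z^rw_{b'} \otimes z^{m+m'-r}w_b.
\]
The anticommutators in (\ref{eq:T}) send $v_a \otimes v_{a'}$ to $\frac12\sgn(a-a')(\gamma_a-\gamma_{a'})\,v_{a'} \otimes v_a$.
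In the wedge product this adds $-\delta_{rm'}\sgn(a-a')$ to the above sum of signs.
Putting $l=a-Nr$, we see that the two-body part sends $\bu_{k,b} \wedge \bu_{k',b'}$ to
\[
	\frac{\gamma_k-\gamma_{k'}}{2}\sum_{l \equiv k}\Big(\sgn\big(\hgt(l,b')-\hgt(k,b)\big)+\sgn(k'-l)\Big)\,\bu_{l,b'} \wedge \bu_{k+k'-l,b}.
\]
This is zero if $k \equiv k'$.
Otherwise we may assume $k>k'$, and it equals
\[
	(\gamma_k-\gamma_{k'})\Big(-\frac{\delta_{bb'}}{2}\,\bu_{k,b} \wedge \bu_{k',b'}+\sum_l\bu_{k+k'-l,b} \wedge \bu_{l,b'}\Big),
\]
where $l \equiv k$, $l>k'$, and $\hgt(l,b')<\hgt(k,b)$.
The sum over $l$ gives $D'(\gamma)$, with $d=l-k'$.

The component $b$ has $c_b-k_0$ factors in $v$, and $n=\sum_b(c_b-k_0)$.
Hence the diagonal entry is the sum, over the factors $\bu_{k,b}$ of $v$, of
\[
	\gamma_a\Big(\kappa m+\xi_b+p-1+\frac a2\Big)-\frac12\Gamma_a,
\]
where $p$ is the row of the factor.
Adding a cell $A$ replaces one $k$ by $k+1$, and $\theta(A)=\kappa m+\xi_b+p-1+\ve_1a$.
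The change is $-\alpha_a(\gamma)(\theta(A)-a\eta)$ if $a<N$, and $-\alpha_0(\gamma)\theta(A)+N\eta\gamma_N$ if $a=N$.
\end{proof}

\subsection{Eigenbasis}

Fix $\uc$.
By Proposition \ref{prop:D}, the matrix entries of the generators are polynomials in $\ve_1,\xi_1,\dots,\xi_L$.
So we may regard these parameters as indeterminates.
Let $\bbK$ be the field of rational functions in them, and $F_\bbK$ the module over $\bbK$.
Over $\bbK$, distinct cells have distinct values of $\theta$.

Let $g_j(\lambda)$ be the sum of $\hgt A$ over the $j$-cells of $\lambda$, and put $G_i=\sum_{j \neq i}g_j$.
Write $\mu<\lambda$ if the two have the same number of cells of each residue and $g_j(\mu) \leq g_j(\lambda)$ for all $j$, with at least one strict inequality.
The operator $D'(\gamma)$ is strictly lower triangular for this order.

An \emph{$i$-class} $C$ consists of all $L$-partitions with a given set of cells of residue different from $i$.
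Let $A_1,\dots,A_m$ be the $i$-cells which are addable or removable for its members, listed by increasing height.
We call them the \emph{free cells} of $C$, and identify $C$ with the set of subsets of $\{1,\dots,m\}$.
The operators $x_{i,0}^\pm$ preserve $i$-classes.
A term $f_{R'}e_R$ of $D'(\gamma)$ lowers $G_i$ strictly unless $R$ is a single $i$-cell.
Thus the increasing filtration of $F(\uc)$ by $G_i$ is stable under $x_{i,0}^\pm$ and $D(\gamma)$.
In the associated graded space, $D(\gamma)$ acts on the span of $C$ by $-\alpha_i(\gamma)\cH$ plus a scalar.
By Proposition \ref{prop:D}, this span is the module
\begin{equation}\label{eq:class}
	C(\theta(A_1),\dots,\theta(A_m))
\end{equation}
over the $x_{i,r}^\pm$ and $h_{i,r}$.
Over $\bbK$, Lemma \ref{lem:Pieri} provides vectors $\bp_\lambda$ in it, depending on $i$, and nonzero coefficients $\rho(\lambda,A)$.
Put
\[
	\Psi_\lambda=\prod_{b=1}^LY_{c_b,\theta_b}\prod_{A \in \lambda}Z_{i(A),\theta(A)}.
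\]

\begin{prop}\label{prop:eigen}
The module $F_\bbK$ has a basis $\bv_\lambda$ with the following properties.
\begin{enumerate}
\item
The vector $\bv_\lambda$ has $\ell$-weight $\Psi_\lambda$, and $D(\gamma)\bv_\lambda=d_\lambda(\gamma)\bv_\lambda$.
\item
We have $\bv_\lambda \in \ket{\lambda}+\sum_{\mu<\lambda}\bbK\ket{\mu}$.
\item
For each $i$, the vector $\bv_\lambda-\bp_\lambda$ is a combination of $\ket{\mu}$ with $G_i(\mu)<G_i(\lambda)$.
\item
We have $x_{i,r}^-\bv_\lambda=\sum_A\theta(A)^r\rho(\lambda,A)\,\bv_{\lambda \cup A}$, where $A$ runs over the addable $i$-cells.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with a remark.
Let $v$ be a joint eigenvector of the $D(\gamma)$ with eigenvalue $d_\lambda$, in $F_\bbK$ or in an associated graded space.
If $\mu$ is maximal in the support of $v$, then
\begin{equation}\label{eq:const}
	g_j(\mu)-g_j(\lambda) \text{ is independent of } j.
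\end{equation}
Indeed $d_\mu=d_\lambda$.
So the difference of the sums of $\theta(A)$ over the $j$-cells of $\mu$ and of $\lambda$ is independent of $j$.
Now apply the $\bbQ$-linear map with $1 \mapsto 0$, $\ve_1 \mapsto L$, $\xi_b \mapsto -b$, which sends $\theta(A)$ to $\hgt A$.

It follows that (i) and (ii) imply (iii).
For if the image of $\bv_\lambda-\bp_\lambda$ in the graded space were nonzero, it would be an eigenvector whose support consists of $\mu$ with $g_i(\mu)<g_i(\lambda)$ and $g_j(\mu)=g_j(\lambda)$ for $j \neq i$.

We construct the basis by induction on $|\lambda|$.
The vector $\bv_\emptyset=\ket{\emptyset}$ has $\ell$-weight $\Psi_\emptyset$ by (\ref{eq:class}) and (\ref{eq:sl2tri}).
Suppose that (i)--(iii) hold in size $n$.
For $|\lambda|=n$ let $\cE=\{x_i^-[\phi]\bv_\lambda \mid \phi \in \bbK[z]\}$.
By Proposition \ref{prop:D}, multiplication of $\phi$ by $z$ is a well-defined operator on $\cE$, and $D(\gamma)=d_\lambda(\gamma)-\alpha_i(\gamma)z$ there.
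By (\ref{eq:hx}), $h_j(u)$ acts on $\cE$ by $(\Psi_\lambda Z_{i,z})_j(u)$.
By (iii) and Lemma \ref{lem:Pieri}, the image of $x_i^-[\phi]\bv_\lambda$ in the graded space is
\begin{equation}\label{eq:image}
	\sum_A\phi(\theta(A))\,\rho(\lambda,A)\,\bp_{\lambda \cup A}.
\end{equation}
Hence $\theta(A)$ is an eigenvalue of $z$ for every addable $i$-cell $A$.
An eigenvector satisfies (i) for $\lambda \cup A$.

In this way every $\mu$ of size $n+1$ gets an eigenvector.
The $\Psi_\mu$ are distinct by the independence of the $Z_{i,\theta}$, so these vectors form a basis in size $n+1$.
The space $\cE$ is spanned by some of them.
By the same independence, only those with $\mu=\lambda \cup A$ for an $i$-cell $A$ can occur.
Comparing with (\ref{eq:image}), we can scale the vector $\bv_\mu$ for $\mu=\lambda \cup A$ so that it lies in the filtration level $G_i(\mu)$ and has image $\bp_\mu$.
Then $\ket{\mu}$ has coefficient $1$ in it.
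So the scaling does not depend on $(\lambda,A)$, and (iv) holds.

If $\mu'$ is maximal in the support of $\bv_\mu$, then $G_i(\mu') \leq G_i(\mu)$, and (\ref{eq:const}) gives $g_j(\mu') \leq g_j(\mu)$ for all $j$.
These inequalities then hold on the whole support.
If they are all equalities, then $\mu'$ occurs in $\bp_\mu$ with $g_i(\mu')=g_i(\mu)$, so $\mu'=\mu$.
This proves (ii).
\end{proof}

Thus the $h_j(u)$ are triangular in the basis $\ket{\lambda}$ with diagonal entries given by $\Psi_\lambda$, both for the order in (ii) and for the order in (iii).
The latter compares $G_i$ first, and then subsets in one $i$-class.
This property survives specialization.
Hence for all complex parameters
\begin{equation}\label{eq:chiF}
	\chi\big(F(\xi,\zeta)\big)=\sum_\lambda\tau^{e(\uc)+|\lambda|}[\Psi_\lambda].
\end{equation}
Let $S(\xi,\zeta)$ be the simple module with highest $\ell$-weight $\prod_bY_{c_b,\theta_b}$ in degree $e(\uc)$.

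\section{Simple modules of affine Yangian}\label{sec:functor}

\subsection{The functor}

Put
\[
	E_{bb'}(n)=\sum_k\no{\psi_{k-Nn,b}\psi_{k,b'}^*}, \qquad E_{bb'}^\gamma(n)=\sum_k\gamma_k\,\no{\psi_{k-Nn,b}\psi_{k,b'}^*}.
\]
The first operators define an action of the affinization of $\gl_L$ on $\cF$, with cocycle $Nn\delta_{n+n',0}\tr(yy')$.
So $\cM \otimes \cF$ is a $\affg_{\kappa+N}$-module for $\cM \in \cO_\kappa$.
We define
\[
	\Phi_\zeta(\cM)=\big((\cM \otimes \cF)/\frakn_-(\cM \otimes \cF)\big)_\zeta,
\]
where the subscript denotes the weight space.
We grade it by $N$ times the degree in $\cM$ plus the degree in $\cF$.

Put $O_a=\sum_{k \equiv a}\sum_b\no{o_{k,b}}$ and $\omega_k=\gamma_k(\ve_1k-Lm+L-\frac12)+\ve_2\Gamma_k$.
Define an operator on $\cM \otimes \cF$ by
\begin{equation}\label{eq:bD}
	\bD(\gamma)=\sum_{b,b',n}E_{bb'}(-n) \otimes E_{b'b}^\gamma(n)+\sum_{k,b}\omega_k\,\no{o_{k,b}}-\sum_{a=1}^N\gamma_a\Big(\frac12O_a^2+\sum_{d \geq 1}f_{a,d}\,e_{a,d}\Big).
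\end{equation}
All sums are finite on each vector.
The last sum has the same form as the quadratic terms of Guay's evaluation map \cite{K2}.
Let $\gamma^{(i)}=E_{ii}-E_{i+1,i+1}$, with indices modulo $N$, and put
\begin{equation}\label{eq:action}
	x_{i,0}^+=e_{i,1}, \quad x_{i,0}^-=f_{i,1}, \quad x_{i,r+1}^\pm=\pm\frac12[\bD(\gamma^{(i)}),x_{i,r}^\pm], \quad h_{i,r}=[x_{i,r}^+,x_{i,0}^-].
\end{equation}

\begin{thm}\label{thm:functor}
The operators {\upshape(\ref{eq:action})} commute with $\affg_{\kappa+N}$ and define an action of $\affY$ on $\Phi_\zeta(\cM)$ for every $\cM \in \cO_\kappa$.
We have $\Phi_\zeta(\cM(\xi)) \cong F(\xi,\zeta)$ if $\zeta-\xi \in \bbZ^L$, and $\Phi_\zeta(\cM(\xi))=0$ otherwise.
\end{thm}

\begin{proof}
We first prove the commutativity.
Let $y \in \gl_L$, and define $y^\gamma(n)$ by linearity from $E_{bb'}^\gamma(n)$.
The $e_{a,d}$, $f_{a,d}$, $O_a$ belong to $\hat{\gl}_N$.
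They commute with $y(n)$, except that $[y(n),f_{a,Nn}]=n\tr y$ for $n>0$ and $[y(n),e_{a,-Nn}]=n\tr y$ for $n<0$.
Since $\tr\gamma=0$, there is no central term in $[y(n),E_{b'b}^\gamma(n')]$.
Also $\omega_{k-Nn}-\omega_k=n(\kappa-L)\gamma_k$.
Hence the commutators of the diagonal operator $y(n)$ with the three terms of (\ref{eq:bD}) are
\[
	n(\kappa-L)\,y^\gamma(n)+n\tr y\cdot 1^\gamma(n), \qquad -n(\kappa-L)\,y^\gamma(n), \qquad -n\tr y\cdot 1^\gamma(n).
\]
Their sum is zero.

Next let $\cM=\cM(\xi)$, with generator $v_\xi$.
The module $\cM \otimes \cF$ is free over $U(\frakn_-)$ on $v_\xi \otimes \cF$.
So $\Phi_\zeta(\cM)=F(\zeta-\xi)$ as a graded space, or zero if $\zeta-\xi \notin \bbZ^L$.
We have $yv_\xi \otimes f=-v_\xi \otimes yf$ in the quotient for $y \in \frakn_-$.
Thus the first term of (\ref{eq:bD}) becomes
\[
	\sum_{k,b}(\xi_b-b)\gamma_k\,\no{o_{k,b}}-{\sum}'\sum_{j \in \bbZ}\gamma_k\,\psi_{k+j,b}\psi_{l+j,b'}^*\psi_{l,b'}\psi_{k,b}^*,
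\]
where $\sum'$ is over $l \equiv k$ with $\hgt(l,b')<\hgt(k,b)$.
With the minus sign included, the terms with $j<0$ give $\sum_{R' \prec R}\gamma_{k+d}f_{R'}e_R$, and those with $j>0$ give $\sum_{R \prec R'}\gamma_kf_{R'}e_R$.
In both sums $R=(k,b,d)$.
Subtracting $\sum\gamma_af_{a,d}e_{a,d}$ leaves $D'(\gamma)-\sum_R\gamma_kf_Re_R$.

The terms with $j=0$ give $-\sum'\gamma_k\,o_{k,b}(1-o_{l,b'})$.
For fixed $a$, number the pairs $(k,b)$ with $k \equiv a$ by the integers $L+1-b-Lm$.
The usual formula for the size of the partition of a Maya diagram gives
\[
	{\sum_{k \equiv a}}'\,o_{k,b}(1-o_{l,b'})=\sum_{k \equiv a}\sum_b(L+1-b-Lm)\,\no{o_{k,b}}-\frac12O_a(O_a+1).
\]
Therefore the diagonal part of $\bD(\gamma)$ is
\[
	\sum_{k,b}\big(\gamma_k(\xi_b-1+\ve_1k)+\ve_2\Gamma_k\big)\no{o_{k,b}}-\sum_b\sum_{k'<k}\gamma_{k'}\,o_{k,b}(1-o_{k',b}).
\]
Add a cell $A$ of content $k$ in row $p$ of the component $b$.
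The first sum changes by $-\alpha_k(\gamma)(\xi_b-1+\ve_1k)+\gamma_{k+1}$.
The second, with its sign, changes by $-p\,\alpha_k(\gamma)-\gamma_{k+1}$.
The total is $-\alpha_k(\gamma)\theta(A)$.
Hence $\bD(\gamma)-D(\gamma)$ is a scalar.
By Proposition \ref{prop:D}, the operators (\ref{eq:action}) are those of $F(\xi,\zeta)$.

Finally let $\cM$ be arbitrary.
It is a sum of quotients of modules $\Ind E$ induced from finite-dimensional graded weight modules $E$ of the Borel subalgebra.
So it suffices to check the relations on $\Phi_\zeta(\Ind E)=(E \otimes \cF)_\zeta$.
Twist $E$ by a character $\xi'$, replace $\zeta$ by $\zeta+\xi'$, and let $\kappa$ vary.
The space does not change, and the operators depend polynomially on $(\xi',\kappa)$.
For very general $(\xi',\kappa)$, the module $\Ind E$ is a direct sum of Verma modules by Theorem \ref{thm:O} (ii), and the relations hold.
Hence they always hold.
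\end{proof}

\subsection{Main Theorem}

We first normalize the parameters.
For $\zeta-\xi \in \bbZ^L$, we say that $\xi$ is \emph{$\zeta$-minimal} if $\langle\xi,\beta\rangle \leq 0$ for every positive real root $\beta$ with $\langle\zeta,\beta\rangle=0$.

\begin{lem}\label{lem:normal}
\begin{enumerate}
\item
Up to a shift of degree, $\chi(F(\xi,\zeta))$ depends only on the multiset of pairs $(c_b \bmod N,\theta_b)$.
Under $\affY_{\ve_1,\ve_2} \cong \affY_{\ve_2,\ve_1}$ it corresponds to the $\ell$-character attached to the pairs $(-c_b \bmod N,\theta_b)$.
\item
Suppose $\ve_2 \notin \bbQ_{\leq 0}$.
Every multiset of $L$ pairs comes from some $(\xi,\zeta)$ with $\zeta$ dominant and $\xi$ $\zeta$-minimal.
For fixed $\zeta$, distinct $\zeta$-minimal weights give distinct multisets.
\end{enumerate}
\end{lem}

\begin{proof}
The assertion (i) follows from (\ref{eq:chiF}) and transposition of partitions.

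We prove (ii).
Let $\frakS_L \ltimes \bbZ^L$ act on the pairs $(\xi,\zeta)$ by permutations and by the translations $(\xi_b,\zeta_b) \mapsto (\xi_b+\kappa,\zeta_b+\kappa+N)$.
Such a translation fixes $\theta_b$ and adds $N$ to $c_b$.
Since $\xi_b=\theta_b-\ve_1c_b$, the orbits correspond bijectively to the multisets.
Choose a $\bbQ$-linear map $\varrho \colon \bbC \to \bbR$ with $\varrho(1)=1$ and $\varrho(\ve_2)>0$.
Each orbit contains a pair with
\[
	\varrho(\zeta_1) \leq \dots \leq \varrho(\zeta_L)<\varrho(\zeta_1)+\varrho(\kappa+N),
\]
and this $\zeta$ is dominant.
Its stabilizer is the product of symmetric groups generated by the $s_\beta$ with $\langle\zeta,\beta\rangle=0$.
The numbers $\langle\xi,\beta\rangle$ are integers for these roots.
So each orbit of the stabilizer contains exactly one $\zeta$-minimal weight.
\end{proof}

At least one of $\ve_1,\ve_2$ lies outside $\bbQ_{\leq 0}$.
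By Lemma \ref{lem:normal}, the hypotheses of the following statements are therefore no restriction for the study of characters and multiplicities.

\begin{lem}\label{lem:key}
Suppose that $\ve_2 \notin \bbQ_{\leq 0}$ and $\zeta$ is dominant.
Then $F(\xi,\zeta)$ is generated by $\ket{\emptyset}$.
\end{lem}

The proof of Lemma \ref{lem:key} occupies Section \ref{sec:proof}.

\begin{thm}\label{thm:main}
Suppose that $\ve_2 \notin \bbQ_{\leq 0}$ and $\zeta$ is dominant, and let $\xi \in \zeta+\bbZ^L$.
\begin{enumerate}
\item
The functor $\Phi_\zeta$ is exact.
\item
We have $\Phi_\zeta(\cL(\xi)) \cong S(\xi,\zeta)$ if $\xi$ is $\zeta$-minimal, and $\Phi_\zeta(\cL(\xi))=0$ otherwise.
\item
The composition factors of $F(\xi,\zeta)$ are of the form $S(\xi',\zeta)\langle Nn \rangle$ with $\xi'$ $\zeta$-minimal, and for such $\xi'$ we have
\[
	[F(\xi,\zeta):S(\xi',\zeta)\langle Nn \rangle]=[\cM(\xi):\cL(\xi')\langle n \rangle].
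\]
\end{enumerate}
Up to a shift of degree, every simple integrable highest weight $\affY$-module of level $L$ occurs in {\upshape(ii)} for some dominant $\zeta$.
\end{thm}

\begin{proof}
We prove (i).
Put $\cX=\cM \otimes \cF$.
The joint eigenspaces of the $O_a$ in $\cX$ belong to $\cO_{\kappa+N}$, with the homogeneous grading, and $\kappa+N \neq 0$.
Fix a degree and apply Theorem \ref{thm:O} (ii).
The other blocks than that of $\zeta$ in this degree contain neither singular vectors nor coinvariants of this weight and degree.
In the block of $\zeta$ there are no higher weights, since $\zeta$ is dominant.
Hence
\begin{equation}\label{eq:split}
	\cX_\zeta=\cX_\zeta^{\frakn_+} \oplus (\frakn_-\cX)_\zeta.
\end{equation}
So the right exact functor $\Phi_\zeta$ is isomorphic to the left exact functor $\cM \mapsto \cX_\zeta^{\frakn_+}$.

We prove (ii).
Let $\cM=\cL(\xi)$.
Equip $\cX$ with the product of the Shapovalov form and the form on $\cF$ for which the wedges are orthonormal.
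It is nondegenerate and contravariant, so the two summands in (\ref{eq:split}) are orthogonal.
Thus $\Phi_\zeta(\cM) \cong \cX_\zeta^{\frakn_+}$ has a nondegenerate form.
The operator (\ref{eq:bD}) is self-adjoint, so $x_{i,r}^+$ is adjoint to $x_{i,r}^-$.
By Lemma \ref{lem:key}, the quotient $\Phi_\zeta(\cM)$ of $F(\xi,\zeta)$ is generated by the image of $\ket{\emptyset}$.
A proper submodule is orthogonal to this vector, hence to the whole module, and so is zero.
Therefore $\Phi_\zeta(\cL(\xi))$ is $S(\xi,\zeta)$ or zero.

It is zero if and only if $\Phi_\zeta$ of the maximal proper submodule of $\cM(\xi)$ is nonzero in degree $e(\uc)$.
By Theorem \ref{thm:O} (i) and exactness, it is enough to look at the Verma submodules listed there.
The image of $\cM(\xi)\langle n \rangle$ starts in degree $e(\uc)+Nn>e(\uc)$.
The image of $\cM(s_\beta\xi)\langle pn \rangle$ starts in degree
\begin{equation}\label{eq:depth}
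	Npn+e\big(\uc+p(\epsilon_b-\epsilon_{b'})\big)=e(\uc)+p(p+c_b-c_{b'}+Nn)=e(\uc)+\langle\xi,\beta\rangle\langle\zeta,\beta\rangle.
\end{equation}
This equals $e(\uc)$ exactly when $\langle\zeta,\beta\rangle=0$, and (ii) follows.

We prove (iii).
Only finitely many pairs $(\xi',n)$ with $n \geq 0$ have $Nn+e(\zeta-\xi')$ below a given bound.
So we may apply $\Phi_\zeta$ to a local composition series of $\cM(\xi)$.
Now use (i), (ii), and the fact that the $S(\xi',\zeta)$ for $\zeta$-minimal $\xi'$ have distinct highest $\ell$-weights, by Lemma \ref{lem:normal} (ii).
That lemma also gives the last assertion.
\end{proof}

The proof of (iii) shows that $\chi(\Phi_\zeta(\cM))$ depends additively on $\ch\cM$, and in each degree only on finitely many of its coefficients.
Combining Theorem \ref{thm:O} (iii) and Theorem \ref{thm:main}, we obtain the character formula.

\begin{cor}\label{cor:KL}
Suppose in addition that $\ve_1 \neq 0$ and $\xi$ is $\zeta$-minimal.
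With the notation of Theorem {\upshape\ref{thm:O} (iii)}, we have
\[
	\chi\big(S(\xi,\zeta)\big)=\sum_{y \in \cW(\xi)}(-1)^{l(y)-l(w)}\,\Pi_{y,w}\,\tau^{Nn_y}\,\chi\big(F(y\xi^0,\zeta)\big),
\]
where each term on the right-hand side is given by {\upshape(\ref{eq:chiF})}.
\end{cor}

\begin{cor}\label{cor:irr}
Let $\ve_1$, $\xi$, and $\uc$ be arbitrary.
The module $F(\xi,\zeta)$ is simple if and only if $\ve_1\ve_2 \neq 0$ and there are no $b \neq b'$ and $p,q \in \bbZ_{>0}$ such that
\[
	\theta_b-\theta_{b'}=q\ve_1+p\ve_2, \qquad c_b-c_{b'} \equiv q-p \mod N.
\]
\end{cor}

\begin{proof}
Both conditions are invariant under the operations of Lemma \ref{lem:normal} (i).
So we may assume that $\ve_2 \notin \bbQ_{\leq 0}$, $\zeta$ is dominant, and $\xi$ is $\zeta$-minimal.
If $\cM(\xi)$ is simple, so is $F(\xi,\zeta)$.
Otherwise $\cM(\xi)$ has a proper Verma submodule.
Its image under $\Phi_\zeta$ is nonzero, and is proper by (\ref{eq:depth}) and minimality.
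Thus $F(\xi,\zeta)$ is reducible if and only if $\kappa=0$ or $\langle\xi,\beta\rangle \in \bbZ_{>0}$ for a positive real root $\beta$.
By dominance and minimality, the latter means that $p=\langle\xi,\beta\rangle$ and $q=\langle\zeta,\beta\rangle$ are positive integers for some real root $\beta=(b,b',n)$.
These two equations are equivalent to $\theta_b-\theta_{b'}=q\ve_1+p\ve_2$ and $c_b-c_{b'}+Nn=q-p$.
\end{proof}

\begin{rem}
Let $\kappa \notin \bbQ$ and $\zeta=\xi^0=(1,2,\dots,L)$.
Then $\cW(\xi^0)=\frakS_L$, and $[F(y\xi^0,\zeta):S(w\xi^0,\zeta)]=P_{y,w}(1)$ for all $y,w \in \frakS_L$.
So every Kazhdan-Lusztig multiplicity of type A occurs in a Fock module, and multiplicities greater than $1$ occur for $L \geq 4$.
\end{rem}

\subsection{Proof of Lemma \ref{lem:key}}\label{sec:proof}

We use the hypotheses through the following inequality.

\begin{lem}\label{lem:column}
Let $A=(p,q,b)$ and $A'=(p',q',b')$ have the same residue.
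If $A'$ is higher than $A$ and $\theta(A')-\theta(A)=j \in \bbZ$, then $q' \geq q+j$.
\end{lem}

\begin{proof}
Let $Nn$ be the content of $A'$ minus that of $A$.
By (\ref{eq:theta}) we have $q'-q-j=\zeta_b-\zeta_{b'}+nN\ve_2$.
If $b \neq b'$, this is the value of $\zeta$ on the positive root $(b,b',n)$.
If $b=b'$, then $n>0$ and $\ve_2 \notin \bbQ_{\leq 0}$.
In both cases it is not a negative integer.
\end{proof}

Suppose that Lemma \ref{lem:key} fails.
Then there is a singular form $\varphi \neq 0$ on $F(\xi,\zeta)$ supported on the $L$-partitions of some size $n>0$.
We shall find an $i$-class $C$ on whose module (\ref{eq:class}) the form $\varphi$ induces a nonzero singular form.
Let $\lambda \in C$ be the first element of the support of the induced form.
Lemmas \ref{lem:sl2} and \ref{lem:column} then imply:
\begin{quote}
$(*)$ If $A=(p,q,b)$ is a removable $i$-cell of $\lambda$, then $\lambda$ contains a cell $A''$ in a column $\geq q$ with $\theta(A'')=\theta(A)+\ve_2$.
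\end{quote}
Indeed there is a higher free cell $A'$ with $\theta(A')=\theta(A)+1$.
It lies in a column $\geq q+1$, and we take its left neighbor as $A''$.
We shall choose $i$ and $C$ so that $(*)$ is contradictory.

First suppose $\ve_1 \notin \bbQ_{\leq 0}$.
There is a $\bbQ$-linear map $\varrho \colon \bbC \to \bbR$ which is positive at both $\ve_1$ and $\ve_2$.
The singular forms are stable under the $h_j(u)$, so we may assume that $\varphi$ is a joint eigenvector, with $\ell$-weight $\Psi$.
Since $\ve_1\ve_2 \neq 0$, all $\mu$ with $\Psi_\mu=\Psi$ have the same multiset of pairs $(i(A),\theta(A))$.
Choose $(i,\theta)$ in it with $\varrho(\theta)$ maximal.
Among the $i$-classes meeting the support of $\varphi$, choose $C$ with $G_i$ minimal.
Then $\varphi$ induces a singular form on (\ref{eq:class}).
The element $\lambda$ is minimal in the support of $\varphi$ for the order in Proposition \ref{prop:eigen} (iii), so $\Psi_\lambda=\Psi$.
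An $i$-cell $A \in \lambda$ with $\theta(A)=\theta$ is removable, by the maximality of $\varrho(\theta)$.
Now $(*)$ contradicts this maximality.

From now on suppose $\ve_1 \in \bbQ_{\leq 0}$, so that $\ve_2>0$.
In this case the $\ell$-weight does not single out a removable cell, and we need a finer triangularity.
Write $\mu \trianglelefteq \lambda$ if there is a bijection from the cells of $\lambda$ to those of $\mu$ which preserves the residue and $\theta$ and does not increase the height.
A cell is determined by its height and $\theta$.
Hence $\trianglelefteq$ is a partial order, and $\mu \lhd \lambda$ implies $\mu<\lambda$.

Let $\cR \subset \bbK$ be the local ring at the given parameters $(\ve_1,\xi)$, and let $F_\cR$ be the $\cR$-span of the $\ket{\lambda}$.
We write $\hat\theta(A) \in \cR$ for the generic value (\ref{eq:theta}), and keep $\theta(A)$ for its specialization.
The \emph{$\bv$-support} of a vector is its support in the basis $\bv_\lambda$.

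\begin{lem}\label{lem:height}
Let $\frakp$ be a prime ideal of height one in $\cR$.
Then $F_\cR \otimes \cR_\frakp$ has an $\cR_\frakp$-basis consisting of vectors in $\cR_\frakp^\times\bv_\lambda+\sum_{\mu \lhd \lambda}\bbK\bv_\mu$, one for each $\lambda$.
\end{lem}

\begin{proof}
Call two cells $A,B$ of the same residue in different components \emph{linked} if one of $\hat\theta(B)-\hat\theta(A)+j$, $j=0,\pm1$, lies in $\frakp$.
This polynomial has degree one, so it then generates $\frakp$.
By (\ref{eq:theta}), $\frakp$ determines the two components and the difference of the contents.
Thus, if linked pairs exist, the higher cell of such a pair always lies in one fixed component $b'$, and distinct cells of one component have distinct $\hat\theta$ modulo $\frakp$.

List the cells of $\lambda$ as $A_1,\dots,A_n$, component by component, with $b'$ last if it is defined.
In each component, go through the columns from left to right, and through each column from top to bottom.
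Fix $j$, and put $\mu=\{A_1,\dots,A_{j-1}\}$, $A=A_j$, $i=i(A)$.
In the component of $A$ we have two facts.
\begin{itemize}
\item[(a)]
If $B \neq A$ is addable to $\mu$, then $\theta(B)-\theta(A)$ is negative when $B$ is higher and positive when $B$ is lower.
This is because $\ve_1 \leq 0<\ve_2$.
\item[(b)]
No removable $i$-cell of $\mu$ is higher than $A$.
Indeed the only higher removable cell can be the one just above $A$, which has residue $i+1$.
\end{itemize}
Put $\phi_j(z)=\prod_B(\hat\theta(B)-z)$.
Here $B$ runs over the $i$-cells in the first $n$ rows and columns such that either $\hat\theta(B)-\hat\theta(A) \notin \frakp$, or $B$ is addable to $\mu$ and higher than $A$.

We claim that $\phi_j(\hat\theta(A))\,\rho(\mu,A)$ is a unit of $\cR_\frakp$.
The denominators of $\rho(\mu,A)$ which come from higher addable cells cancel against $\phi_j$, and the remaining factors of $\phi_j$ are units.
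A higher removable $i$-cell lies in another component by (b).
It is not linked to $A$, since otherwise it would lie in the component $b'$, which is still empty.
So it contributes a unit.
Finally suppose that a higher addable $i$-cell $B$ has $\hat\theta(B)-\hat\theta(A)-1 \in \frakp$.
By (a) it is linked to $A$, so it is the cell $(1,1,b')$ of the empty component $b'$.
This contradicts Lemma \ref{lem:column}, and the claim is proved.

Expand
\[
	x_{i(A_n)}^-[\phi_n]\cdots x_{i(A_1)}^-[\phi_1]\ket{\emptyset} \in F_\cR
\]
by Proposition \ref{prop:eigen} (iv).
In a nonzero term, step $j$ adds a cell $B$ with the residue of $A_j$ and with $\hat\theta(B)-\hat\theta(A_j) \in \frakp$.
As long as $A_j$ is not in the component $b'$, we have $B=A_j$ by induction.
For by (a), any other such addable cell is linked to $A_j$, hence is higher, and is killed by $\phi_j$.
When $A_j$ is in the component $b'$, the cell $B$ is either $A_j$ or a lower cell linked to it.
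So the vector lies in $\cR_\frakp^\times\bv_\lambda+\sum_{\mu \lhd \lambda}\bbK\bv_\mu$.
By Proposition \ref{prop:eigen} (ii), the transition matrix from the $\ket{\lambda}$ of size $n$ to these vectors has a unit determinant.
Its entries lie in $\cR$, so the vectors form a basis.
\end{proof}

\begin{lem}\label{lem:adapted}
The module $F_\cR$ has an $\cR$-basis $\bw_\lambda$ such that
\[
	\bw_\lambda \in \Big(\ket{\lambda}+\sum_{\mu<\lambda}\cR\ket{\mu}\Big) \cap \Big(\bv_\lambda+\sum_{\mu \lhd \lambda}\bbK\bv_\mu\Big).
\]
\end{lem}

\begin{proof}
Let $v \in F_\cR$, and let $\mu$ be $\trianglelefteq$-maximal in its $\bv$-support.
Expanding $v$ in the basis of Lemma \ref{lem:height}, we see that the coefficient of $\bv_\mu$ lies in $\cR_\frakp$ for every $\frakp$.
Since $\cR$ is normal, it lies in $\cR$.

Start with $v=\ket{\lambda}$.
If the $\bv$-support of $v$ has elements which are not $\trianglelefteq\lambda$, choose such an element $\mu$ with $\sum_jg_j(\mu)$ maximal.
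It is $\trianglelefteq$-maximal in the $\bv$-support, so its coefficient $t$ lies in $\cR$.
Replace $v$ by $v-t\ket{\mu}$.
This removes $\bv_\mu$ and otherwise changes only the coefficients of elements $<\mu$.
The process terminates and gives $\bw_\lambda$.
\end{proof}

Order all cells lexicographically by the triple (column, $\operatorname{Re}\theta$, height), and use the words \emph{earlier} and \emph{later} for this total order.
The last cell of a nonempty $L$-partition is removable, since $\ve_2>0$.
By Lemma \ref{lem:column}, of two cells with the same residue and $\theta$, the lower one is earlier.

Regard $\varphi$ as a map $F_\cR \to \bbC$, and put $\cS=\{\mu \mid \varphi(\bw_\mu) \neq 0\}$.
Let $B_0$ be the earliest among the last cells of the members of $\cS$, and let $i$ be its residue.
Call an $i$-class \emph{good} if all cells of residue $\neq i$ of its members are earlier than $B_0$.
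Some good class meets $\cS$.
Among these choose $C$ with $G_i$ minimal, and let $\cT$ be the union of the good classes with smaller $G_i$.
Then $\cT \cap \cS=\emptyset$.
If $\mu' \trianglelefteq \mu$ and $\mu$ is in a good class, then $\mu'$ is in the same class or in a good class with smaller $G_i$.
Hence $\cT$ and $\cT \cup C$ are lower sets for $\trianglelefteq$, and
\[
	\Lambda=\bigoplus_{\mu \in \cT \cup C}\cR\bw_\mu=F_\cR \cap \bigoplus_{\mu \in \cT \cup C}\bbK\bv_\mu.
\]
This lattice is stable under the $x_{i,r}^-$ by Proposition \ref{prop:eigen} (iv).

Define a $\bbK$-linear map $\pi$ from $F_\bbK$ to the module (\ref{eq:class}) over $\bbK$ by $\pi\bv_\mu=\bp_\mu$ for $\mu \in C$, and $\pi\bv_\mu=0$ otherwise.
It commutes with the $x_{i,r}^-$, and $\pi\bw_\mu=0$ for $\mu \in \cT$.
By Proposition \ref{prop:eigen} (iii), it is the coordinate projection on the span of the $\ket{\mu}$ with $G_i(\mu) \leq G_i(C)$.
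Let $\mu \in C$ correspond to the subset $I$.
The two conditions of Lemma \ref{lem:adapted} give
\begin{equation}\label{eq:piw}
	\pi\bw_\mu \in \ket{I}+\sum_{I'<I}\cR\ket{I'}.
\end{equation}
Here the first condition shows that the coefficients lie in $\cR$.
The second shows that only subsets $I'<I$ occur, because $\mu' \lhd \mu$ in $C$ implies $I'<I$.

Thus $\pi$ maps $\Lambda$ onto the module (\ref{eq:class}) over $\cR$, and $\varphi$ vanishes on the kernel.
So $\varphi$ induces a nonzero singular form on (\ref{eq:class}) over $\bbC$.
Let $\lambda$ be the first element of its support.
By (\ref{eq:piw}) we have $\lambda \in \cS$, so the last cell $A$ of $\lambda$ is not earlier than $B_0$.
Since $C$ is good, $A$ is a removable $i$-cell.
The cell $A'' \in \lambda$ given by $(*)$ is later than $A$, which is a contradiction.
This completes the proof of Lemma \ref{lem:key}. \qed

\end{document}
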